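\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{An elementary proof of the representation formula for\\
coisotropic Hofer--Zehnder capacities of convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Jin and Lu that the coisotropic Hofer--Zehnder capacity of a bounded convex domain is the least action of a generalized leafwise chord on its boundary. The main simplification is to extend Hamiltonians with bounded gradient instead of quadratic growth. The proof then rests on Fourier series, Brouwer's fixed point theorem and the Arzel\`a--Ascoli theorem. It also gives the dual formula for the capacity and covers the periodic case.
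\end{abstract}

\section{Introduction}

\subsection{The coisotropic Hofer--Zehnder capacity}

We first recall the capacity of Lisi and Rieser \cite{LiRi} in the case needed here. Identify $\R^{2n}$ with $\C^n$ by $(q,p)\mapsto q+ip$. Let $J$ be multiplication by $i$ and let $\langle\cdot,\cdot\rangle$ be the real Euclidean inner product. Fix $0\le k\le n$ and put
\[
\R^{n,k}=\C^k\times\R^{n-k},\qquad V=\{0\}\times\R^{n-k}\subset\R^{n,k}.
\]
Then $JV$ is the orthogonal complement of $\R^{n,k}$, and the leaves of the coisotropic subspace $\R^{n,k}$ are the translates of $V$ lying in it. \textsf{Throughout, $D\subset\R^{2n}$ is a bounded convex open set which meets $\R^{n,k}$.} No regularity of $\partial D$ is assumed.

\begin{definition}[\cite{LiRi}]
A smooth function $H:D\to\R$ is \textsf{simple} if it vanishes near some point of $D\cap\R^{n,k}$, equals a constant $m(H)$ outside a compact subset of $D$, and satisfies $0\le H\le m(H)$. It is \textsf{admissible} if, in addition, every nonconstant solution of $\dot\gamma=J\nabla H(\gamma)$ with $\gamma(0)\in\R^{n,k}$ has return time
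\[
T_\gamma:=\inf\{t>0\mid \gamma(t)-\gamma(0)\in V\}>1 .
\]
The \textsf{coisotropic Hofer--Zehnder capacity} for the leaf relation is
\[
c_{\rm LR}(D,D\cap\R^{n,k})=\sup\{m(H)\mid H\text{ is admissible}\}.
\]
\end{definition}

For $k=n$ this is the Hofer--Zehnder capacity \cite{HoZe90}.

\subsection{Background and main result}

Let $\cP$ be the vector space of absolutely continuous paths $x:[0,1]\to\R^{2n}$ with $x(0)\in\R^{n,k}$ and $x(1)-x(0)\in V$. For $x\in\cP$ set
\[
A(x)=\frac12\int_0^1\langle-J\dot x,x\rangle\,dt,\qquad
\ell_D(x)=\int_0^1h_D(-J\dot x)\,dt,
\]
where $h_D(\xi)=\sup_{z\in D}\langle\xi,z\rangle$ is the support function of $D$.

\begin{definition}[\cite{JinLu}]
A \textsf{generalized leafwise chord} (GLC) on $\partial D$ for $\R^{n,k}$ is a nonconstant path $x\in\cP$ with values in $\partial D$ such that, for almost every $t$,
\begin{equation}\label{e:normal}
\langle-J\dot x(t),z-x(t)\rangle\le0\qquad\forall z\in D.
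\end{equation}
\end{definition}

Condition (\ref{e:normal}) says that $-J\dot x(t)$ lies in the normal cone of $D$ at $x(t)$. In \cite{JinLu} chords are defined on arbitrary intervals $[0,T]$. Rescaling time changes neither (\ref{e:normal}) nor the action $A$.

\begin{theorem}\label{th:main}
There is a GLC $x^\ast$ on $\partial D$ for $\R^{n,k}$ such that
\begin{align}
c_{\rm LR}(D,D\cap\R^{n,k})=A(x^\ast)
&=\min\{A(x)>0\mid x\text{ is a GLC on }\partial D\text{ for }\R^{n,k}\}\label{e:main}\\
&=\min\Big\{\frac{\ell_D(y)^2}{4A(y)}\;\Big|\;y\in\cP,\ A(y)>0\Big\}.\label{e:dual}
\end{align}
\end{theorem}

For $k<n$, (\ref{e:main}) is the main theorem of Jin and Lu \cite[Theorem~1.5]{JinLu}, and (\ref{e:dual}) is a form of the dual formula behind their Brunn--Minkowski inequality. For $k=n$ and smooth $D$ these statements go back to Hofer and Zehnder \cite{HoZe90} and Clarke \cite{Cl81}; see also \cite{AAO08}.

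The proof in \cite{JinLu} adapts that of \cite{HoZe90}. It first finds a minimal chord by Clarke duality and a nonsmooth Lagrange multiplier rule. It then extends a simple Hamiltonian quadratically to $\R^{2n}$ and runs a linking argument in a Sobolev space of order $1/2$. The Palais--Smale condition requires the coefficient of the extension to avoid the action spectrum, so Sard's theorem is used to show that the spectrum has empty interior. Finally, general domains are reduced to smooth strictly convex ones. The work \cite{JinLuEH} on the coisotropic Ekeland--Hofer capacity also uses nonresonant Hamiltonians of quadratic growth.

Two observations shorten this route.
\begin{enumerate}
\item[(i)] \textsf{Quadratic growth is unnecessary.} It makes the action functional negative far out in a whole half-space, but linking needs only a slab. On the top face of the slab a tangent line of the parabola is enough. The extension can therefore grow like $|z|$ and have bounded gradient. Resonance is then impossible, and nothing need be known about the action spectrum. The a priori bounds are immediate, so all critical point theory can be done in finite dimensions.
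\item[(ii)] \textsf{No chord is needed in advance.} Every path of positive action bounds the capacity from above, directly for nonsmooth $D$. The definition of the capacity then supplies a chord whose action is at most the capacity, and this chord is automatically minimal. No dual minimization problem has to be solved.
\end{enumerate}

The other ideas are known. From \cite{HoZe90,HoZe94} we take the radial test Hamiltonians, the convexity estimate in the linking direction, and the use of positive action to confine an orbit. The Fourier modes are those of \cite{LiRi}. Linking in Galerkin subspaces is due to Rabinowitz \cite{Ra78}, and compactness from a bounded gradient and a coercive potential goes back to Ahmad, Lazer and Paul \cite{ALP}. Generalized closed orbits have been obtained from capacity bounds and smooth approximation, on general Lipschitz hypersurfaces of contact type, by Matijevi\'c \cite{Mat}. No result of these papers is used in the proof.

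\medskip\noindent{\bf Outline of the paper.}
Section~\ref{sec:2} collects elementary facts about the action and about gauges. Section~\ref{sec:3} proves Theorem~\ref{th:main}.

\section{Variational setting and preliminaries}\label{sec:2}

For $x,y\in\cP$ put $B(x,y)=\int_0^1\langle-J\dot x,y\rangle\,dt$, so that $2A(x)=B(x,x)$. Integration by parts and $JV\perp\R^{n,k}$ give
\[
B(x,y)-B(y,x)=\langle-Jx,y\rangle\big|_0^1=0 .
\]
Thus $B$ is symmetric, and $B(x,z)=B(z,x)=0$ for every constant $z\in\R^{n,k}$. Consequently $A(x-z)=A(x)$ and $\ell_{D-z}=\ell_D$. Taking $z=x(0)$ we get
\begin{equation}\label{e:iso}
A(x)\le\tfrac12\|\dot x\|_{L^1}^2 .
\end{equation}
It also follows that \textsf{any point of $D\cap\R^{n,k}$ may be taken as the origin}. Once such an origin is chosen, $j$ denotes the Minkowski functional of $D$. Then $D=\{j<1\}$, both $j$ and $h_D$ are comparable to the Euclidean norm, and $\langle\xi,z\rangle\le h_D(\xi)j(z)$.

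\begin{lemma}\label{lem:gauge}
For each $0<\epsilon<1$ there is a convex, positively $1$-homogeneous function $\rho$, smooth on $\R^{2n}\setminus\{0\}$, with $j\le\rho\le(1+\epsilon)j$. For $z\ne0$ and all $z'$ it satisfies
\begin{equation}\label{e:euler}
\langle\nabla\rho(z),z\rangle=\rho(z),\qquad
\langle\nabla\rho(z),z'\rangle\le\rho(z'),\qquad |\nabla\rho(z)|\le C,
\end{equation}
where $C$ does not depend on $\epsilon$.
\end{lemma}

\begin{proof}
Set $\rho(z)=\int j(Sz)\theta(S)\,dS$, where $\theta$ is a smooth probability density on the real $2n\times2n$ matrices, with mean $I$ and support close to $I$. Convexity, homogeneity and the upper bound are clear, and the lower bound is Jensen's inequality. Locally write $z\neq0$ as $Te_1$, with $T$ invertible and smooth in $z$. Then $\rho(z)=|\det T|^{-2n}\int j(Se_1)\theta(ST^{-1})\,dS$ is smooth. Euler's identity and convexity give (\ref{e:euler}) with $C=2\max_{|z|=1}j(z)$.
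\end{proof}

Write $\|\cdot\|$ for the norm of the real Hilbert space $L^2([0,1],\R^{2n})$. For $\nu\in\mathbb Z$ let $F_\nu\subset\cP$ consist of the paths $e^{i\pi\nu t}z$, where $z\in\R^{n,k}$ if $\nu$ is even and $z\in V$ if $\nu$ is odd. On $F_\nu$ we have $-J\dot x=\pi\nu x$, so these spaces are mutually orthogonal by the symmetry of $B$. Their sum is dense in $L^2$. In the first $k$ complex coordinates this is the usual Fourier expansion. Each remaining coordinate extends to $[-1,1]$ by $f(-t)=\overline{f(t)}$, and the extension has real Fourier coefficients.

For $d\ge1$ define the finite-dimensional spaces
\[
E_d^-=\bigoplus_{-d\le\nu\le0}F_\nu,\qquad
E_d^+=\bigoplus_{0<\nu\le d}F_\nu,\qquad E_d=E_d^-\oplus E_d^+ .
\]
We write $x=x^-+x^+$ for this splitting and $P_d$ for the orthogonal projection of $L^2$ onto $E_d$. For $x=\sum x_\nu\in E_d$,
\begin{equation}\label{e:diag}
A(x)=\frac\pi2\sum_\nu\nu\|x_\nu\|^2 .
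\end{equation}
If $v\in\cP$ is Lipschitz, then
\begin{equation}\label{e:proj}
B(x,P_dv)=B(v,x)\quad\forall x\in E_d,\qquad\qquad \lim_{d\to\infty}A(P_dv)=A(v).
\end{equation}
The first identity holds because $-J\dot x\in E_d$ and $B$ is symmetric. It gives $2A(P_dv)=B(v,P_dv)$, and hence the second.

Our only topological tool is the following form of Brouwer's theorem.

\begin{lemma}[Poincar\'e--Miranda \cite{Mi}]\label{lem:PM}
Let $Q=\prod_{i=1}^l[a_i,b_i]$ and let $F:Q\to\R^l$ be continuous. If, for every $i$, $F_i\le0$ on the face $x_i=a_i$ and $F_i\ge0$ on the face $x_i=b_i$, then $F$ has a zero.
\end{lemma}

Indeed, if $\Pi$ is the nearest-point projection onto $Q$, every fixed point of $x\mapsto\Pi(x-F(x))$ is a zero of $F$.

\section{Proof of Theorem~\ref{th:main}}\label{sec:3}

Abbreviate $c=c_{\rm LR}(D,D\cap\R^{n,k})$. We shall prove two propositions.

\begin{prop}\label{prop:upper}
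If $y\in\cP$ and $A(y)>0$, then $c\le\ell_D(y)^2/(4A(y))$.
\end{prop}

\begin{prop}\label{prop:chord}
If $c<\infty$, there is a GLC $x^\ast$ with $A(x^\ast)\le c$.
\end{prop}

They imply the theorem as follows. Proposition~\ref{prop:upper}, applied to $y=e^{2\pi it}e_1$, shows that $c<\infty$. If $x$ is any GLC, then $h_D(-J\dot x)=\langle-J\dot x,x\rangle$ almost everywhere by (\ref{e:normal}). Hence $2A(x)=\ell_D(x)$, which is positive because $x$ is nonconstant. Therefore
\[
c\le\frac{\ell_D(x)^2}{4A(x)}=A(x).
\]
For the chord $x^\ast$ of Proposition~\ref{prop:chord} equality must hold. This proves (\ref{e:main}) and (\ref{e:dual}).

\subsection{Proof of Proposition~\ref{prop:upper}}

Put $\ell=\ell_D(y)$ and $a=\ell^2/(4A(y))$. Let $H$ be simple with $m:=m(H)>a$. It suffices to find a nonconstant solution $x\in\cP$ of $\dot x=J\nabla H(x)$, since then $T_x\le1$ and $H$ is not admissible. Choose the origin in $D\cap\R^{n,k}$ so that $H$ vanishes near it, and fix $b\in(a,m)$.

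\medskip\noindent{\bf Step 1.}\quad\textsf{There is a Lipschitz path $v\in\cP$ such that}
\begin{equation}\label{e:v}
A(v)>4b,\qquad B(v,x)\le4b\int_0^1j(x)\,dt\quad\forall x\in\cP .
\end{equation}

We parametrize $y$ by length. Let $\sigma(t)=\ell^{-1}\int_0^th_D(-J\dot y)$. For $s\le t$, sublinearity of $h_D$ gives
\[
h_D\big(-J(y(t)-y(s))\big)\le\ell\,(\sigma(t)-\sigma(s)).
\]
Hence $y=\tilde y\circ\sigma$ for a Lipschitz path $\tilde y\in\cP$ with $h_D(-J\dot{\tilde y})\le\ell$ almost everywhere. The action is a line integral, so $A(\tilde y)=A(y)$. The path $v=(4b/\ell)\tilde y$ has $A(v)=4b^2/a>4b$ and $h_D(-J\dot v)\le4b$, which gives (\ref{e:v}).

\medskip\noindent{\bf Step 2.}\quad\textsf{Extension of $H$ with bounded gradient.}

Take $\rho$ from Lemma~\ref{lem:gauge}, with $\epsilon$ so small that $H=m$ outside a compact subset of $\Omega:=\{\rho<1\}\subset D$. Since $m>b$, there is a smooth nonincreasing function $g$ on $[1,\infty)$ with
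\[
g(r)=m/r^2\ \text{ near }r=1,\qquad g(r)=4b/r\ \text{ for }r\ge4 .
\]
Define $G=H$ on $\Omega$ and $G=\rho^2g(\rho)$ outside $\Omega$. Then $G$ is smooth and nonnegative, vanishes near $0$, and equals $m$ near $\partial\Omega$. Moreover, for some constant $L$,
\begin{align}
&|\nabla G|\le L\quad\text{and}\quad G\ge4b(j-1)&&\text{on }\R^{2n},\label{e:G1}\\
&\langle\nabla G(z),z\rangle\le2G(z)&&\text{for }z\notin\Omega.\label{e:G2}
\end{align}
Indeed, $G=4b\rho$ where $\rho\ge4$, and $G\ge b\rho^2\ge4b(\rho-1)$ where $1\le\rho\le4$. Together with $j\le\rho$ and $G\ge0$, this gives (\ref{e:G1}). Outside $\Omega$, Euler's identity gives $\langle\nabla G(z),z\rangle-2G(z)=\rho^3g'(\rho)\le0$, which is (\ref{e:G2}). Set
\[
\Phi(x)=A(x)-\int_0^1G(x)\,dt,\qquad x\in\cP .
\]

\medskip\noindent{\bf Step 3.}\quad\textsf{There is $\beta\in(0,2b)$ such that, for every $d$,}
\[
\Phi\ge\beta\quad\text{on}\quad\Gamma_d:=\{x\in E_d^+\mid A(x)=2\beta\}.
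\]

Choose $\kappa>0$ with $G(z)=0$ for $|z|\le2\kappa$. Then
\[
G(z+z')\le(L/\kappa)|z'|^2\qquad\text{whenever }|z|\le\kappa,
\]
because the left side vanishes if $|z'|\le\kappa$ and is always at most $L|z'|$. Fix an integer $d_0\ge4L/(\pi\kappa)$. Since $A$ is positive definite on the finite-dimensional space $E_{d_0}^+$, we can choose $\beta\in(0,2b)$ so that $\max|x|\le\kappa$ for all $x\in E_{d_0}^+$ with $A(x)\le2\beta$. If $x\in\Gamma_d$, then (\ref{e:diag}) gives $A(P_{d_0}x)\le2\beta$ and
\[
\int_0^1G(x)\,dt\le\frac L\kappa\|x-P_{d_0}x\|^2\le\frac L\kappa\cdot\frac2{\pi d_0}A(x)\le\beta .
\]

\medskip\noindent{\bf Step 4.}\quad\textsf{For every large $d$ there is $x_d\in E_d$ with}
\begin{equation}\label{e:almost}
\Phi(x_d)\ge\beta,\qquad\|-J\dot x_d-P_d\nabla G(x_d)\|\le1/d .
\end{equation}

By (\ref{e:proj}) and (\ref{e:v}) we have $A(P_dv)>4b$ for large $d$. Put $u=(P_dv)^+$, so that $A(u)>4b>2\beta$. Choose linear coordinates $w_i$ on $E_d^-$ and consider the box
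\[
Q=\{w+su\mid w\in E_d^-,\ \max_i|w_i|\le R,\ 0\le s\le1\}.
\]
Note that $\Phi\le A\le A(u)$ on $Q$. We claim that $\Phi\le0$ on all faces of $Q$ if $R=R(d)$ is large.

On the face $s=0$ we have $\Phi\le A\le0$. On the faces $|w_i|=R$ the integral $\int_0^1G(x)\,dt$ exceeds $A(u)$ for large $R$, by (\ref{e:G1}) and the equivalence of norms on $E_d$. On the face $s=1$ we have $x-P_dv\in E_d^-$, so by (\ref{e:proj})
\[
0\ge A(x-P_dv)=A(x)-B(v,x)+A(P_dv).
\]
Now (\ref{e:v}) and (\ref{e:G1}) yield
\[
A(x)\le B(v,x)-4b\le\int_0^14b\,(j(x)-1)\,dt\le\int_0^1G(x)\,dt ,
\]
and the claim follows.

The $L^2$-gradient of $\Phi|_{E_d}$ is $X(x)=-J\dot x-P_d\nabla G(x)$. It is a smooth vector field on $E_d$ of at most linear growth. Take a smooth $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[\beta,\infty)$. The flow $\psi_\tau$ of $-\chi(\Phi)X$ is complete, does not increase $\Phi$ for $\tau\ge0$, and fixes the faces of $Q$ pointwise. Let $\tau=d^2A(u)$. The map
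\[
Q\to E_d^-\times\R,\qquad x\mapsto\big(\psi_\tau(x)^-,\ A(\psi_\tau(x)^+)-2\beta\big)
\]
equals $(w,\,s^2A(u)-2\beta)$ on the faces. By Lemma~\ref{lem:PM} it has a zero $x$, that is, $\psi_\tau(x)\in\Gamma_d$. By Step 3, $\Phi(\psi_t(x))\ge\beta$ for $0\le t\le\tau$. So $\chi(\Phi)=1$ along this segment, and
\[
\int_0^\tau\|X(\psi_t(x))\|^2\,dt=\Phi(x)-\Phi(\psi_\tau(x))\le A(u)=\tau/d^2 .
\]
Some point $x_d$ of the segment therefore satisfies (\ref{e:almost}).

\medskip\noindent{\bf Step 5.}\quad\textsf{A subsequence of $(x_d)$ converges to the required solution.}

By (\ref{e:almost}) and (\ref{e:G1}), $\|\dot x_d\|\le L+1$. Using $\Phi(x_d)>0$ and (\ref{e:iso}), we get
\[
4b\int_0^1(j(x_d)-1)\,dt\le\int_0^1G(x_d)\,dt\le A(x_d)\le\tfrac12(L+1)^2 .
\]
Thus the $x_d$ are equicontinuous and uniformly bounded, and a subsequence converges uniformly to a path $x$. Along it $P_d\nabla G(x_d)\to\nabla G(x)$ in $L^2$, so $\dot x_d\to J\nabla G(x)$ in $L^2$ by (\ref{e:almost}). Hence
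\[
x\in\cP,\qquad\dot x=J\nabla G(x),\qquad\Phi(x)\ge\beta>0 .
\]
Since $\Phi\le0$ on constant paths, $x$ is nonconstant. It therefore avoids $\partial\Omega$, which consists of rest points. If $x$ lay outside $\Omega$, then (\ref{e:G2}) would give
\[
\Phi(x)=\int_0^1\big(\tfrac12\langle\nabla G(x),x\rangle-G(x)\big)\,dt\le0 .
\]
So $x$ lies in $\Omega$, where $G=H$.\hfill$\Box$

\subsection{Proof of Proposition~\ref{prop:chord}}

Choose the origin in $D\cap\R^{n,k}$. Given $0<\epsilon<1$, take $\rho$ from Lemma~\ref{lem:gauge} and a smooth function $\varphi$ such that
\[
\varphi(0)=0,\qquad\varphi(1)>c,\qquad0\le\varphi'\le c+\epsilon,\qquad\operatorname{supp}\varphi'\subset(0,1).
\]
Then $H=\varphi(\rho^2)$ is simple on $D$ with $m(H)>c$, so it is not admissible. Hence there are a nonconstant orbit $\gamma$ and a time $T\in(0,1+\epsilon)$ with $\gamma(0)\in\R^{n,k}$ and $\gamma(T)-\gamma(0)\in V$. Along $\gamma$ the function $\rho$ has a constant value $r>0$, and $\varphi'(r^2)>0$. The path $x_\epsilon(t)=\gamma(Tt)/r$ belongs to $\cP$ and satisfies
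\[
\rho(x_\epsilon)=1,\qquad-J\dot x_\epsilon=2\lambda\nabla\rho(x_\epsilon),\qquad\text{where }\lambda=T\varphi'(r^2)>0 .
\]
By (\ref{e:euler}), $A(x_\epsilon)=\lambda$ and $|\dot x_\epsilon|\le2C\lambda$. So (\ref{e:iso}) gives $\lambda\le2C^2\lambda^2$, and we obtain
\begin{equation}\label{e:bounds}
\frac1{2C^2}\le A(x_\epsilon)=\lambda\le(1+\epsilon)(c+\epsilon).
\end{equation}
For $z\in D$, (\ref{e:euler}) also gives
\begin{equation}\label{e:approx}
\langle-J\dot x_\epsilon,z-x_\epsilon\rangle\le2\lambda(\rho(z)-1)\le2\lambda\epsilon .
\end{equation}

The paths $x_\epsilon$ lie in $\overline D$ and are uniformly Lipschitz. Along some sequence $\epsilon\to0$ they converge uniformly to a Lipschitz path $x^\ast\in\cP$, and their derivatives converge weakly in $L^2$. Then $j(x^\ast)=1$ and $A(x_\epsilon)\to A(x^\ast)$. By (\ref{e:bounds}), $0<A(x^\ast)\le c$; in particular $x^\ast$ is nonconstant. For fixed $z\in D$, the weak limit of (\ref{e:approx}) is the inequality $\langle-J\dot x^\ast,z-x^\ast\rangle\le0$ almost everywhere. Letting $z$ run through a countable dense subset of $D$ gives (\ref{e:normal}). Thus $x^\ast$ is a GLC.\hfill$\Box$

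\begin{thebibliography}{99}

\bibitem{ALP} S. Ahmad, A. C. Lazer and J. L. Paul, Elementary critical point theory and perturbations of elliptic boundary value problems at resonance, \emph{Indiana Univ. Math. J.} {\bf 25} (1976), 933--944.

\bibitem{AAO08} S. Artstein-Avidan and Y. Ostrover, A Brunn--Minkowski inequality for symplectic capacities of convex domains, \emph{Int. Math. Res. Not.} (2008); arXiv:0712.2631.

\bibitem{Cl81} F. H. Clarke, Periodic solutions to Hamiltonian inclusions, \emph{J. Differential Equations} {\bf 40} (1981), 1--6.

\bibitem{HoZe90} H. Hofer and E. Zehnder, A new capacity for symplectic manifolds, in \emph{Analysis, et cetera}, Academic Press, 1990, 405--427.

\bibitem{HoZe94} H. Hofer and E. Zehnder, \emph{Symplectic Invariants and Hamiltonian Dynamics}, Birkh\"auser, 1994.

\bibitem{JinLu} R. Jin and G. Lu, Coisotropic Hofer--Zehnder capacities of convex domains and related results, arXiv:1909.08967.

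\bibitem{JinLuEH} R. Jin and G. Lu, Coisotropic Ekeland--Hofer capacities, arXiv:1910.14474.

\bibitem{LiRi} S. Lisi and A. Rieser, Coisotropic Hofer--Zehnder capacities and non-squeezing for relative embeddings, arXiv:1312.7334.

\bibitem{Mat} S. Matijevi\'c, Contact dynamics on Lipschitz hypersurfaces, arXiv:2612.12231.

\bibitem{Mi} C. Miranda, Un'osservazione su un teorema di Brouwer, \emph{Boll. Un. Mat. Ital.} (2) {\bf 3} (1940), 5--7.

\bibitem{Ra78} P. H. Rabinowitz, Periodic solutions of Hamiltonian systems, \emph{Comm. Pure Appl. Math.} {\bf 31} (1978), 157--184.

\end{thebibliography}
\end{document}
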